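\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title[Mean field games with critical aggregation]{The sharp solvability threshold for mean field games with critical aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time-dependent quadratic mean field game on $\R^N$ with the attractive local cost $-\sigma m^{2/N}$, whose exponent is critical. Equilibria were known to exist for small $\sigma$, and to fail to exist for some data when $\sigma$ is large. We prove that, for any horizon and any bounded regular potential and terminal cost, a classical equilibrium exists for all admissible initial densities if and only if $\sigma\le 2\|Q\|_{L^2}^{4/N}$, where $Q$ is the ground state of the mass-critical Schr\"odinger equation. In dimension one the threshold is $3\pi^2/2$. In contrast with the Schr\"odinger equation, the threshold value belongs to the range of existence. To prove this, we rule out the collapse of the population by comparison with an Appell transform of the ground state.
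\end{abstract}

\maketitle

\section{Introduction}
\noindent Let $N\ge1$, $T>0$ and $\sigma>0$, and consider on $(0,T)\times\R^N$ the mean field game system
\begin{equation}\label{mfg}
\begin{cases}
-\partial_tu-\Delta u+\frac12|\nabla u|^2=V(x)-\sigma m^{2/N},\\
\partial_tm-\Delta m-\dv(m\nabla u)=0,\\
m(0)=m_0,\qquad u(T)=u_T.
\end{cases}
\end{equation}
Throughout, $V$ is bounded and has a bounded Lipschitz gradient, and $u_T$ is bounded and Lipschitz. The density $m_0$ belongs to the set $\mathcal M$ of bounded continuous probability densities with a finite fourth moment. By a \emph{solution} we mean a pair $(u,m)$, with $m\ge0$, which is bounded and continuous on $[0,T]\times\R^N$, is of class $C^{1,2}$ for $0<t<T$, and satisfies \eqref{mfg}. Since the agents are rewarded for crowding, the population may concentrate, and a solution need not exist. The problem is to find how much attraction the system can bear.

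Let $Q$ be the positive radial solution in $H^1(\R^N)$ of $\Delta Q-Q+Q^{1+4/N}=0$, which is unique by Kwong \cite{Kw}, and set
\[
\sigma_*=2\|Q\|_{L^2}^{4/N}.
\]
We show that, whatever $T$, $V$ and $u_T$ are, the system \eqref{mfg} has a solution for every $m_0\in\mathcal M$ if and only if $\sigma\le\sigma_*$.

The method is the following. We take as unknown the potential $W=\frac\sigma2m^{2/N}$ felt by one agent, and obtain it by maximizing a functional built on the Feynman--Kac formula. For $\sigma<\sigma_*$ this functional is coercive, and the argument is short. For $\sigma=\sigma_*$ coercivity is lost, because the population can shrink to a point at finite cost. We prove that maximizers never do this. Shortly before and shortly after a collapse, the population would be close to two rescaled ground states. These can be joined by a ground state whose width is an affine function of time, that is, by an Appell transform of $Q$, and this replacement increases the functional. The strategy resembles the removal of collisions from action minimizers in celestial mechanics, see Marchal \cite{Mar}.

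Systems such as \eqref{mfg} were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe Nash equilibria among many small agents. Costs $-\sigma m^\alpha$ model aggregation, and they fall outside the monotone theory of \cite{LL}. For their link with the focusing Schr\"odinger equation we refer to Cirant \cite{Ci} and to Swiecicki, Gobron and Ullmo \cite{SGU}.

For $\alpha<2/N$ no restriction on $\sigma$ is needed. On the torus, weak solutions were constructed by Cirant and Tonon \cite{CT}, and classical ones by Cirant and Goffi \cite{CGo}. The closest work to ours is that of Cirant and Ghilli \cite{CG}, who treat $\alpha\ge2/N$ on $\R^N$. They prove existence when $\sigma$ is small enough. They also prove, under sign conditions on $V$ and $u_T$, that existence may fail when $\sigma$ and $T$ are large. To our knowledge, the gap between these two results had not been closed for $\alpha=2/N$. Our non-existence statement adapts their virial argument, so the main novelty is existence in the whole range $\sigma\le\sigma_*$.

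A critical mass is known for stationary games from Cirant, Kong, Wei and Zeng \cite{CKWZ}, see also Guo and Seiringer \cite{GS}, and for the Schr\"odinger equation from Weinstein \cite{We}. In both problems compactness fails at the critical value. Trapped ground states blow up as this value is approached, and Schr\"odinger solutions of critical mass may blow up in finite time, see Merle \cite{Me}. The time-dependent game behaves differently.

Section \ref{sec:pre} collects the inequalities and identities that we need. The main theorem is stated in Section \ref{sec:main}, where it is proved for $\sigma<\sigma_*$ and otherwise reduced to two propositions. Section \ref{sec:crit} deals with $\sigma=\sigma_*$ and Section \ref{sec:super} with $\sigma>\sigma_*$. Some comments close the paper.

\section{Preliminaries}\label{sec:pre}
\noindent All functions are real. We write $\|\cdot\|$ and $\ip\cdot\cdot$ for the norm and the scalar product of $L^2(\R^N)$, and $\hat h=h/\|h\|$. The kernel of $e^{t\Delta}$ is $G_t$. We put $p=1+N/2$ and $p'=1+2/N$. Recall that $Q$ and $\nabla Q$ decay exponentially. For $\lambda>0$ and $\xi\in\R^N$, let
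\[
q_{\lambda,\xi}(x)=\frac{\lambda^{-N/2}}{\|Q\|}\,Q\Big(\frac{x-\xi}\lambda\Big),\qquad
W_{\lambda,\xi}=\frac{\sigma_*}2\,q_{\lambda,\xi}^{4/N},\qquad
\beta^2=\int|x|^2q_{1,0}^2 .
\]
Thus $\|q_{\lambda,\xi}\|=1$ and
\begin{equation}\label{ground}
\Delta q_{\lambda,\xi}+(W_{\lambda,\xi}-\lambda^{-2})\,q_{\lambda,\xi}=0 .
\end{equation}
The sharp Gagliardo--Nirenberg inequality of \cite{We} reads
\begin{equation}\label{GN}
\frac{\sigma_*}{2p'}\int|h|^{2p'}\le\|\nabla h\|^2\qquad\text{if }\|h\|=1,
\end{equation}
with equality for $h=q_{\lambda,\xi}$. For $0\le W\in L^p(\R^N)$ we define
\[
\Lambda(W)=\frac1{p\|Q\|^2}\int W^p,\qquad
\ell_W(h)=\|\nabla h\|^2-\int Wh^2+\Lambda(W)\|h\|^2 .
\]
By \eqref{GN} and Young's inequality, $\ell_W\ge0$. This is Keller's bound for the lowest eigenvalue, see \cite{Ke,CFL}. Equality holds for the pair $(W_{\lambda,\xi},q_{\lambda,\xi})$, so that $\Lambda(W_{\lambda,\xi})=\lambda^{-2}$. From $\ell_{2W}\ge0$ we also get
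\begin{equation}\label{grad}
\|\nabla h\|^2\le2\ell_W(h)+2^p\Lambda(W)\qquad\text{if }\|h\|=1 .
\end{equation}

We shall use the following theorem of Carlen, Frank and Lieb \cite[Section 4]{CFL}, which we state for the exponent $2p'$. On the set $\{h\in H^1:\|h\|=1\}$, the minimizers of $\|\nabla h\|^2-\|h\|_{L^{2p'}}^2$ are the translates of one function and their negatives, and this functional exceeds its minimum by at least a positive constant times the squared $H^1$ distance to the set of minimizers. By a dilation, the same is true with any positive coefficient in front of $\|h\|_{L^{2p'}}^2$.

\begin{lemma}\label{stab}
Let $0\le W\in L^p$ be non-zero and let $\lambda=\Lambda(W)^{-1/2}$. Let $h,k\in H^1$ be non-negative with $\|h\|=\|k\|=1$. The following hold, with $C=C(N)$.
\begin{enumerate}[(i)]
\item $\|h-q_{\lambda,\zeta}\|^2\le C\lambda^2\ell_W(h)$ for some $\zeta\in\R^N$.
\item $\|h-k\|^2\le C\lambda^2(\ell_W(h)+\ell_W(k))$.
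\item If $\int_Bh^2\le1-r$ for all balls $B$ of radius $r>0$, then $\Lambda(W)\le C_r(1+\ell_W(h))$, where $C_r$ depends only on $r$ and $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) and (ii) we may assume that $\lambda=1$, by scaling. For a unit vector $g$ of any sign, H\"older's inequality gives
\[
\ell_W(g)\ge\|\nabla g\|^2-\|W_{1,0}\|_{L^p}\|g\|^2_{L^{2p'}}+1 .
\]
The right-hand side equals $\ell_{\widetilde W}(g)$ for a suitable multiple $\widetilde W$ of $|g|^{4/N}$, so it is non-negative. It vanishes on $\Sigma=\{q_{1,\zeta}:\zeta\in\R^N\}$. By the quoted theorem, the squared $L^2$ distance from $g$ to $\Sigma\cup(-\Sigma)$ is at most $C\ell_W(g)$. This gives (i).

The sets $\Sigma$ and $-\Sigma$ are at distance $\sqrt2$, while the unit circle of a two-dimensional subspace of $H^1$ is connected and symmetric. So this circle contains a point at distance at least $1/2$ from both sets. Hence the trace of $\ell_W$ on any such subspace is at least some $c(N)>0$. If $h\ne k$, the vectors $h\pm k$ are orthogonal and $\|h-k\|\le\|h+k\|$. Therefore
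\[
c(N)\le\frac{\ell_W(h+k)+\ell_W(h-k)}{\|h-k\|^2}=\frac{2\ell_W(h)+2\ell_W(k)}{\|h-k\|^2},
\]
which is (ii). In the situation of (iii), there is $\lambda_r>0$ such that $\|h-q_{\lambda,\zeta}\|\ge\sqrt r/2$ for all $\zeta$ whenever $\lambda\le\lambda_r$. We conclude by (i).
\end{proof}

Next, let $\mathcal W$ be the set of bounded non-negative elements of $L^p((0,T)\times\R^N)$. For $W\in\mathcal W$ we abbreviate $\Lambda(W(t))$ to $\Lambda(t)$. We denote by $\phi=\phi_W$ and $\psi=\psi_W$ the bounded solutions, in the sense of Duhamel's formula, of
\begin{equation}\label{HC}
\begin{aligned}
-\partial_t\phi&=\Delta\phi+(W-V/2)\phi,&\qquad\phi(T)&=e^{-u_T/2},\\
\partial_t\psi&=\Delta\psi+(W-V/2)\psi,&\psi(0)&=m_0/\phi(0).
\end{aligned}
\end{equation}
Since $W\ge0$, the function $\phi$ has a positive lower bound depending only on $T,V,u_T$. The product $m_W=\phi\psi$ is a probability density at each time. By the Hopf--Cole substitution $u=-2\log\phi$, $m=\phi\psi$, and interior parabolic regularity, the solutions of \eqref{mfg} correspond exactly to the $W\in\mathcal W$ such that
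\begin{equation}\label{fix}
W=\tfrac\sigma2\,m_W^{2/N}.
\end{equation}

Let $U_W(t,s)$, $s\le t$, be the propagator of $\partial_tz=\Delta z+(W-\Lambda-V/2)z$, and put
\[
\Phi_W(t)=U_W(T,t)^*e^{-u_T/2}=e^{-\int_t^T\Lambda}\,\phi_W(t).
\]
We use exponential weights as in Davies \cite{Da}. If $\theta=\theta(x)$ is Lipschitz and $z$ solves the last equation with datum in $e^{-\theta}L^2$, then $h=e^\theta z$ satisfies
\begin{equation}\label{energy}
\frac12\frac d{dt}\|h\|^2=-\ell_W(h)+\int\big(|\nabla\theta|^2-V/2\big)h^2 .
\end{equation}
The same holds for the adjoint equation, with time reversed. As $\ell_W\ge0$, we obtain
\begin{equation}\label{contr}
\|e^\theta U_W(t,s)e^{-\theta}\|_{L^2\to L^2}\le C,
\end{equation}
where $C$ depends on $T$, $V$ and $\|\nabla\theta\|_\infty$, but not on $W$.

\begin{lemma}\label{reg}
Let $W\in\mathcal W$ satisfy $\int_0^T\Lambda\le B$. Let $z\ge0$ be the bounded solution of either equation in \eqref{HC} with some datum bounded by $B$. Then, for $j\ge2$,
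\[
\sup_{t,x_0}\int e^{-2|x-x_0|}z(t,x)^j\,dx\le C(B,j).
\]
If moreover $W\le\frac{\sigma_*}2m_W^{2/N}$, then $\phi_W$ and $\psi_W$ are bounded by a constant depending only on $B$ and on $N,T,V,u_T,m_0$.
\end{lemma}
\begin{proof}
Consider the forward equation and put $h=e^{-|x-x_0|}z^{j/2}$. Integrating by parts and using $\ell_{W/c_j}\ge0$, we find constants $c_j,C_j>0$ such that
\[
\frac1j\frac d{dt}\|h\|^2\le-c_j\|\nabla h\|^2+\int(W+C_j)h^2\le(c_j^{1-p}\Lambda+C_j)\|h\|^2 .
\]
Gronwall's lemma gives the first claim. Under the additional assumption, it follows that $(W-V/2)\phi$ and $(W-V/2)\psi$ are bounded in $L^{N+1}$ on unit balls, uniformly in time and in the ball. For $t\le T$, the operator $e^{t\Delta}$ maps such functions into $L^\infty$ with norm at most $Ct^{-1/2}$. Duhamel's formula gives the second claim.
\end{proof}

To a solution of \eqref{mfg} we associate $W$ by \eqref{fix}, the function $\Phi=\Phi_W$, and the velocity $w=\nabla\log(\phi/\psi)$, for which $\partial_tm+\dv(mw)=0$. We also set
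\begin{gather*}
\xi(t)=\int xm,\qquad Y(t)=\int|x|^2m,\qquad\Theta(t)=\int m\log\frac\Phi{\sqrt m},\\
E=\int\Big(-\nabla\phi\cdot\nabla\psi+\frac\sigma{2p'}m^{p'}-\frac V2m\Big).
\end{gather*}
The first identity below is the usual splitting of the cost into a kinetic term and a Fisher information, see e.g.\ \cite{CGP}. The energy and virial identities are those used in \cite{CG}.

\begin{lemma}\label{ident}
For any solution, $\xi$, $Y$ and $\Theta$ are continuous on $[0,T]$. On $(0,T)$, the quantity $E$ is constant and
\begin{gather}
\Theta'=\frac14\int m|w|^2+\ell_W(\sqrt m)+\frac12\int Vm,\qquad\xi''=\int m\nabla V,\label{action}\\
Y'=2N+4\int\psi\,x\cdot\nabla\phi,\qquad Y''=8E+\int(4V+2x\cdot\nabla V)m .\label{virial}
\end{gather}
\end{lemma}
\begin{proof}
In this proof constants may depend on the solution. We have $m\le CG_t*m_0$, which gives the continuity. On compact subintervals of $(0,T)$, Schauder estimates show that $\partial_t\phi$, $\nabla\phi$ and $\nabla^2\phi$ are bounded, and that the same derivatives of $\psi$ are bounded by $CG_{2T}*m_0$. There we also have $|\log m|\le C(1+|x|^2)$ and, since $m\ge0$,
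\[
|\nabla m|^2/m\le C\sup_{B(x,1)}(m+|\nabla^2m|).
\]
These bounds justify the integrations by parts below.

Put $P=W-V/2$. The equations give
\begin{align*}
\frac d{dt}\int m\log\Phi&=\int m\big(|\nabla\log\phi|^2-P\big)+\Lambda,\\
\frac d{dt}\int m\log m&=-\int\frac{|\nabla m|^2}m+2\int\nabla m\cdot\nabla\log\phi .
\end{align*}
Since $w=2\nabla\log\phi-\nabla\log m$, the formula for $\Theta'$ follows. The continuity equation gives $\xi'=2\int\psi\nabla\phi$ and the formula for $Y'$. By \eqref{HC},
\begin{gather*}
\frac d{dt}\int\nabla\phi\cdot\nabla\psi=\int P\,\partial_tm,\qquad\frac d{dt}\int\psi\nabla\phi=\int P\,\nabla m,\\
\frac d{dt}\int\psi\,x\cdot\nabla\phi=-2\int\nabla\phi\cdot\nabla\psi+\int P\dv(xm).
\end{gather*}
It remains to insert \eqref{fix}, which yields $\int W\nabla m=0$ and $\int W\dv(xm)=\frac\sigma{p'}\int m^{p'}$.
\end{proof}

Our last tool is the transformation of Appell \cite{Ap}, combined with a moving frame. In probabilistic terms, its Gaussian factor expresses the absolute continuity between a Brownian motion $X$ and the process $(1+\kappa t)X_{t/(1+\kappa t)}$, see Alili and Patie \cite[Section 3]{AP}.

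\begin{lemma}\label{appell}
On an interval $[t_1,t_2]$, let $\rho>0$ be affine and let $\xi$ be a $C^2$ curve. Put $y=x-\xi(t)$ and
\[
S=\frac12\xi'\cdot y+\frac{\rho'}{4\rho}|y|^2,\qquad A(t)=\int_{t_1}^t\Big(\frac14|\xi'|^2+\frac12V(\xi)\Big).
\]
Then the functions $F^\pm=q_{\rho,\xi}\,e^{\pm(S+A)}$ satisfy
\[
\big(\pm\partial_t+\Delta+W_{\rho,\xi}-\rho^{-2}-V/2\big)F^\pm=\tfrac12\big(V(\xi)+\xi''\cdot y-V(x)\big)F^\pm .
\]
\end{lemma}
\begin{proof}
The function $q=q_{\rho,\xi}$ satisfies \eqref{ground} and $\partial_tq+2\nabla S\cdot\nabla q+q\Delta S=0$. As $\rho''=0$, we have $\partial_tS+|\nabla S|^2=\frac12\xi''\cdot y-\frac14|\xi'|^2$. The claim follows by expanding the derivatives.
\end{proof}

\section{Main results and proofs}\label{sec:main}
\noindent Let $T$, $V$ and $u_T$ be fixed as in the introduction.

\begin{theorem}\label{thm}
\leavevmode
\begin{enumerate}[(i)]
\item If $0<\sigma\le\sigma_*$, then \eqref{mfg} has a solution for every $m_0\in\mathcal M$. It can be chosen so that $\|u\|_\infty+\|m\|_\infty$ is bounded independently of $\sigma$.
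\item If $\sigma>\sigma_*$, then there is a smooth compactly supported $m_0\in\mathcal M$ for which \eqref{mfg} has no solution.
\end{enumerate}
\end{theorem}

On the line the threshold is explicit, since $Q(x)=3^{1/4}(\cosh2x)^{-1/2}$ and $\|Q\|^2=\sqrt3\,\pi/2$.

\begin{cor}
For $N=1$, the game with cost $V-\sigma m^2$ has a solution for every $m_0\in\mathcal M$ if and only if $\sigma\le3\pi^2/2$.
\end{cor}

The proof rests on three intermediate results. From now on, $c$ and $C$ are positive constants which depend only on $N,T,V,u_T,m_0$, unless otherwise stated. For $\sigma\le\sigma_*$ we put $\gamma=(\sigma_*/\sigma)^{N/2}\ge1$ and define, for $W\in\mathcal W$,
\begin{equation}\label{K}
\begin{aligned}
K(W)&=\int m_0\log\phi_W(0)-\gamma\int_0^T\Lambda\\
&=\int m_0\log\Phi_W(0)-(\gamma-1)\int_0^T\Lambda .
\end{aligned}
\end{equation}

\begin{lemma}\label{sub}
If $\sigma<\sigma_*$, then $K$ has a maximizer $W_\sigma$ in $\mathcal W$ which satisfies \eqref{fix} and $(\gamma-1)\int_0^T\Lambda\le C$.
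\end{lemma}
\begin{proof}
By Jensen's inequality and \eqref{contr},
\[
\int m_0\log\Phi_W(0)\le\int|x|m_0+\log\big(\|m_0\|\,\|e^{-|x|}\Phi_W(0)\|\big)\le C .
\]
Since $K(0)\ge-C$, every $W$ with $K(W)\ge K(0)$ satisfies $(\gamma-1)\int_0^T\Lambda\le C$.

We first maximize $K$ on $\mathcal W_M=\{W\in\mathcal W:W\le M\}$. A maximizing sequence has a subsequence converging weakly in $L^p$ and weakly-$*$ in $L^\infty$ to some $W\in\mathcal W_M$. By Duhamel's formula, the corresponding functions $\phi$ are uniformly bounded and equicontinuous, and they converge locally uniformly to $\phi_W$. Hence $W$ is a maximizer. The derivative of $K$ at $W$ in an admissible direction $H$ is
\[
\int_0^T\!\!\int\big(m_W-(2W/\sigma)^{N/2}\big)H .
\]
It follows that $W=\min(M,\frac\sigma2m_W^{2/N})$. By Lemma \ref{reg}, we have $\frac\sigma2m_W^{2/N}\le M_0$ for some $M_0$ independent of $M$. Thus the maximum over $\mathcal W_M$ is the same for all $M\ge M_0$, and a maximizer over $\mathcal W_{M_0}$ has the required properties.
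\end{proof}

\begin{proposition}\label{crit}
We have $\sup_{\sigma<\sigma_*}\int_0^T\Lambda(W_\sigma(t))\,dt<\infty$.
\end{proposition}

\begin{proposition}\label{super}
There is a constant $C=C(N,T,V,u_T)$ with the following property. Let $h$ be smooth and supported in the unit ball, with $\|h\|=1$. If \eqref{mfg} has a solution for $m_0=h^2$ and some $\sigma>0$, then
\begin{equation}\label{nec}
\frac\sigma{2p'}\int|h|^{2p'}-\|\nabla h\|^2\le C .
\end{equation}
\end{proposition}

These two propositions are proved in Sections \ref{sec:crit} and \ref{sec:super}.

\begin{proof}[Proof of Theorem \ref{thm}]
For $\sigma<\sigma_*$, Lemma \ref{sub} provides a solution. By Proposition \ref{crit} and Lemma \ref{reg}, the functions $\phi$, $1/\phi$ and $\psi$ are bounded uniformly in $\sigma$. By Duhamel's formula, $\phi$ and $\psi$ are equicontinuous on compact subsets of $[0,T]\times\R^N$. Along a sequence $\sigma\uparrow\sigma_*$ they converge locally uniformly, and the limits satisfy \eqref{HC} and \eqref{fix} with $\sigma=\sigma_*$. This proves (i).

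If $\sigma>\sigma_*$, the left-hand side of \eqref{nec} is positive at $q_{1,0}$, and hence at some smooth compactly supported unit vector $h$. Replacing $h$ by $\lambda^{-N/2}h(\cdot/\lambda)$ multiplies it by $\lambda^{-2}$. Taking $\lambda$ small proves (ii).
\end{proof}

\section{The critical coupling}\label{sec:crit}
\noindent We prove Proposition \ref{crit} by contradiction. Suppose that $\int_0^T\Lambda\to\infty$ along a sequence of maximizers $W=W_{\sigma_n}$. By Lemma \ref{sub}, $\gamma=\gamma_n\to1$. We omit the index $n$. The constants $c,C$ do not depend on it.

\subsection{Uniform estimates}
For any Lipschitz $\theta$ with $e^{-\theta}\in L^2$, the inequalities of Jensen and Cauchy--Schwarz give
\begin{equation}\label{jensen}
\Theta(t)\le\int\theta\,m(t)+\log\|e^{-\theta}\Phi(t)\| .
\end{equation}
Taking $\theta=|x|$ and using the continuity equation, we get
\[
\Theta(T)\le C+\Big(T\int_0^T\!\!\int m|w|^2\Big)^{1/2}.
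\]
On the other hand, $K(W)\ge K(0)$ gives $\Theta(0)\ge(\gamma-1)\int_0^T\Lambda-C$. So \eqref{action} yields
\begin{equation}\label{budget}
\int_0^T\Big(\int m|w|^2+\ell_W(\sqrt m)+(\gamma-1)\Lambda\Big)dt\le C,\qquad\Theta\ge-C .
\end{equation}
Let $R(t)^2=\int|x-\xi|^2m$ be the variance of $m(t)$. Since $\xi'=\int mw$ and $RR'=\int m\,(x-\xi)\cdot(w-\xi')$, we have
\begin{equation}\label{speed}
|\xi'|^2+R'^2\le\int m|w|^2 .
\end{equation}
Thus $\xi$ and $R$ are bounded in $H^1(0,T)$. By \eqref{action}, $\xi''$ is bounded, and
\begin{equation}\label{centre}
|\xi'|\le C,\qquad|\xi''-\nabla V(\xi)|\le CR .
\end{equation}

Fix $L$, independent of $n$, such that $|\xi|\le L-1$. Let $\Gamma_x(t,\cdot)=U_W(t,0)\delta_x$ be the kernel of the propagator. For the rest of this section we set
\[
\theta(y)=(|y|-L)_+,\qquad f=e^{-\theta}\Phi,\qquad k_x=e^\theta\Gamma_x .
\]
It follows from \eqref{energy}, \eqref{jensen} and \eqref{budget} that
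\begin{equation}\label{f}
c\le\|f\|\le C,\qquad\int_0^T\ell_W(\hat f)\,dt\le C .
\end{equation}
For $t>0$, sorting the agents by their starting point, we can write
\begin{equation}\label{mix}
\Phi(0,x)=\ip{f(t)}{k_x(t)},\qquad m=\int m_0(x)\,\nu_x\,dx,\qquad\nu_x=\frac{fk_x}{\ip f{k_x}} .
\end{equation}

\begin{lemma}\label{unif}
There are $\eta\in(0,T)$ and $c_0>0$, independent of $n$, and functions $a=a_n\ge1$ whose squares are uniformly integrable with respect to $m_0(x)dx$, such that the following hold.
\begin{enumerate}[(i)]
\item $\int_0^\eta\Lambda\le C$, and $R\ge c$ on $[0,\eta]\cup\{T\}$.
\item If $t\ge\eta$, $h\ge0$ and $\|h-\hat f(t)\|\le c_0$, then $\ip h{\hat k_x(t)}\ge e^{-Ca(x)}$.
\item $\int_\eta^T\ell_W(\hat k_x)\,dt\le Ca(x)$.
\item If $t\ge\eta$ and $R(t)\ge r>0$, then $\Lambda(t)\le C_r\big(1+\ell_W(\sqrt{m(t)})\big)$, with $C_r$ independent of $n$ and $t$.
\end{enumerate}
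\end{lemma}
\begin{proof}
(i) By \eqref{budget}, the integral of a $1$-Lipschitz function against $m(t)-m_0$ is at most $C\sqrt t$. As $m_0$ is bounded, there are $\eta$ and $r_0\in(0,1/2)$ such that, for $t\le\eta$, no ball of radius $r_0$ carries more than half of $m(t)$. This bounds $R$ from below on $[0,\eta]$. Lemma \ref{stab}(iii) and \eqref{budget} then bound $\int_0^\eta\Lambda$. At time $T$, the inequality $\Theta(T)\ge-C$ gives $\int m\log m\le C$. Since Gaussian densities minimize this integral for a given variance, $R(T)\ge c$.

(ii) By (i), \eqref{grad} and \eqref{budget}, there is $\eta'=\eta'_n\in[\eta/2,\eta]$ with $\|\nabla\sqrt{m(\eta')}\|\le C$. By \eqref{GN}, $\int m\log m\le C$ at that time. Jensen's inequality then gives, at time $\eta'$,
\[
\log\int e^{-|y|^2/\eta}\,\Phi\,dy\ge\Theta-\frac12\int m\log m-\frac1\eta\int|y|^2m\ge-C .
\]
Let $h$ be as in the statement and put $\widetilde\Phi=U_W(t,\eta')^*(e^\theta\|f(t)\|h)\ge0$. By \eqref{contr}, $\|e^{-\theta}(\widetilde\Phi-\Phi(\eta'))\|\le Cc_0$. Hence $\int e^{-|y|^2/\eta}\widetilde\Phi\ge c$ if $c_0$ is small. Moreover, by (i),
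\[
\Gamma_x(\eta',y)\ge c\,G_{\eta'}(y-x)\ge c\,e^{-(|x|^2+|y|^2)/\eta}.
\]
Since $\|f(t)\|\ip h{k_x(t)}=\int\widetilde\Phi\,\Gamma_x(\eta')$, we obtain
\begin{equation}\label{low}
\ip h{k_x(t)}\ge c\,e^{-|x|^2/\eta}.
\end{equation}

We also need an upper bound on $k_x$. Let $X$ be the Brownian motion with generator $\Delta$, and put
\[
Z(x)=\mathbb E_x\exp\Big(2\int_0^\eta W(t,X_t)\,dt\Big),\qquad a(x)=1+|x|^2+\log Z(x).
\]
Lemma \ref{reg}, applied to the potential $2W\mathbf 1_{[0,\eta]}$, shows that $e^{-|x|}Z$ is bounded in $L^4$. As $\log Z\le|x|+e^{-|x|}Z$ and $m_0\in\mathcal M$, the functions $a^2$ are uniformly integrable. Write $\Gamma_x(\eta,y)$ by the Feynman--Kac formula for the Brownian bridge and apply the Cauchy--Schwarz inequality. This gives
\[
\|e^{2\theta}\Gamma_x(\eta)\|^2\le CZ(x)\sup_y\big(e^{4\theta(y)}G_\eta(y-x)\big)\le Ce^{4|x|}Z(x).
\]
By \eqref{contr}, for all $t\ge\eta$,
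\begin{equation}\label{up}
\|k_x(t)\|\le\|e^\theta k_x(t)\|\le e^{Ca(x)} .
\end{equation}
Together with \eqref{low}, this proves (ii).

(iii) By \eqref{energy}, $(\log\|k_x\|)'\le C-\ell_W(\hat k_x)$. We integrate, using \eqref{up} at time $\eta$ and \eqref{low} at time $T$.

(iv) By \eqref{low} and \eqref{up}, $\int e^\theta\nu_x\le e^{Ca(x)}$ for $t\ge\eta$. So $\int|y|^j\nu_x\le Ca(x)^j$ for $j=2,3$, and by \eqref{mix},
\[
\int_{|y|>M}|y|^2m(t)\le C\int m_0\min(a^2,a^3/M).
\]
This tends to $0$ as $M\to\infty$, uniformly in $n$ and $t$. Consequently, if a sequence of these densities concentrates at a point, then its variance tends to $0$. So $R(t)\ge r$ implies the assumption of Lemma \ref{stab}(iii) for $\sqrt{m(t)}$, with some radius $r'>0$ independent of $n$ and $t$.
\end{proof}

\subsection{The shape of a collapse}
Passing to a subsequence, we may assume that $R$ converges uniformly to some $R_\infty\in H^1(0,T)$. If $R_\infty$ did not vanish, then \eqref{budget} and parts (i) and (iv) of Lemma \ref{unif} would bound $\int_0^T\Lambda$. So $R_\infty$ has a first zero $t_0$, and $\eta<t_0<T$. On $[\eta,T]$, put
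\[
D=1+(\gamma-1)\Lambda+\ell_W(\sqrt m)+\ell_W(\hat f)+\int m_0(x)\,a(x)\,\ell_W(\hat k_x)\,dx .
\]
We know that $\int_\eta^TD\le C$. Thus we may also assume that $D(t)dt$ converges weakly to a finite measure $\mu$.

Fix a small $s>0$ and put $\omega(s)=s+\mu\{t:s\le|t-t_0|\le2s\}$. Note that $\omega(s)\to0$ as $s\to0$. For all large $n$ there are times
\[
t_1\in[t_0-2s,t_0-s],\quad t_2\in[t_0+s,t_0+2s]\quad\text{with}\quad sD(t_i)\le\omega(s),\ i=1,2 .
\]
We set
\[
\lambda_i=\Lambda(t_i)^{-1/2},\qquad\bar R=\max_{[t_1,t_2]}R,\qquad\eps=\bar R^2/s .
\]
Since $t_0$ is the first zero of $R_\infty$, both $R(t_1)$ and $\bar R$ are bounded away from $0$ as $n\to\infty$ with $s$ fixed. By Lemma \ref{unif}(iv), so is $\lambda_1$. Moreover, $(\gamma-1)\lambda_2^{-2}\le\omega(s)/s$. Hence $(\gamma-1)/(\lambda_1\lambda_2)\le C_s\sqrt{\gamma-1}\to0$. We can therefore choose $n=n(s)$ so large that
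\begin{equation}\label{choice}
\|R-R_\infty\|_\infty\le s\bar R,\qquad\frac{\gamma-1}{\lambda_1\lambda_2}\le\bar R^2 .
\end{equation}

From now on $n=n(s)$, and the symbol $o(\cdot)$ refers to the limit $s\to0$. For functions, it is understood in $L^2$. We have $R_\infty(t)^2=o(s)$ for $|t-t_0|\le2s$, because $R_\infty\in H^1$. It follows that
\begin{equation}\label{small}
\eps\to0,\qquad\bar R^2=o(\eps),\qquad\bar R^2D(t_i)=o(\eps).
\end{equation}

\begin{lemma}\label{shape}
Let $q_i=q_{\lambda_i,\xi(t_i)}$. Then, for $i=1,2$,
\begin{equation}\label{profile}
\beta\lambda_i\le(1+o(1))\bar R,\qquad\hat f(t_i)=q_i+o(\sqrt\eps).
\end{equation}
Moreover, let $h\ge0$ and $b$, which may depend on $s$, satisfy $h=q_1+o(\sqrt\eps)$, $0\le b\le C\eps$ and $\ip h{q_1}=1-b+o(\eps)$. Then
\begin{equation}\label{overlap}
\int m_0(x)\log\ip h{\hat k_x(t_1)}\,dx\ge-b-o(\eps).
\end{equation}
\end{lemma}
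\begin{proof}
We work at time $t_i$. Heisenberg's inequality and \eqref{grad} give
\[
N^2/4\le R^2\|\nabla\sqrt m\|^2\le2\bar R^2D+2^p\bar R^2\lambda_i^{-2},
\]
so $\lambda_i\le C\bar R$ by \eqref{small}. By Lemma \ref{stab}(i) there is $\zeta$ with
\[
d:=\|\sqrt m-q_{\lambda_i,\zeta}\|\le C\lambda_i\sqrt D=o(\sqrt\eps).
\]
By the Cauchy--Schwarz inequality,
\[
|\xi-\zeta|=\Big|\int(x-\zeta)(m-q_{\lambda_i,\zeta}^2)\Big|\le d\,\big(R+|\xi-\zeta|+\beta\lambda_i\big).
\]
Thus $|\xi-\zeta|/\lambda_i\le C\bar R\sqrt D=o(\sqrt\eps)$, and $\sqrt m=q_i+o(\sqrt\eps)$. After rescaling by $\lambda_i$, Fatou's lemma gives $R^2/\lambda_i^2\ge\beta^2-o(1)$. This is the first part of \eqref{profile}. The second part follows from Lemma \ref{stab}(ii).

Put $d_x=\|\hat k_x(t_1)-q_1\|$. Lemma \ref{stab}(ii) also gives $d_x^2\le C\bar R^2\ell_W(\hat k_x(t_1))+o(\eps)$, uniformly in $x$. By \eqref{small},
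\[
\int m_0(x)\,a(x)\,d_x^2\,dx=o(\eps).
\]
If $d_x\le1/2$, we use
\[
\ip h{\hat k_x}=\ip h{q_1}+\ip{h-q_1}{\hat k_x-q_1}-\tfrac12d_x^2\ge1-b-d_x^2-o(\eps),
\]
which gives $\log\ip h{\hat k_x}\ge-b-Cd_x^2-o(\eps)$. If $d_x>1/2$, Lemma \ref{unif}(ii) gives $\log\ip h{\hat k_x}\ge-Ca(x)d_x^2$. Integrating in $x$ proves \eqref{overlap}.
\end{proof}

The next lemma bounds the cost of the collapse from below. We put
\[
A=\int_{t_1}^{t_2}\Big(\frac14|\xi'|^2+\frac12V(\xi)\Big)dt .
\]

\begin{lemma}\label{cost}
We have $\displaystyle\log\frac{\|f(t_2)\|}{\|f(t_1)\|}\ge A+\frac38\,\frac{\bar R^2}{t_2-t_1}-o(\eps)$.
\end{lemma}
\begin{proof}
Since $\theta(y)\le|y-\xi|^2$, the inequality \eqref{jensen} gives $\log\|f(t_2)\|\ge\Theta(t_2)-\bar R^2$. At time $t_1$ we need the opposite inequality. By Jensen's inequality and $\Gamma_x\le k_x$,
\[
\int\nu_x\log\frac\Phi{\sqrt{\nu_x}}=-\int\nu_x\log\frac{\Gamma_x}{\Phi(0,x)\sqrt{\nu_x}}\ge\log\frac{\Phi(0,x)}{\|k_x\|}=\log\ip f{\hat k_x}.
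\]
The left-hand side is a concave function of the density $\nu_x$. By \eqref{mix}, and by \eqref{overlap} with $h=\hat f(t_1)$ and $b=0$, we get $\Theta(t_1)\ge\log\|f(t_1)\|-o(\eps)$.

Next, $\int Vm\ge V(\xi)-CR^2$ because $\nabla V$ is Lipschitz. So \eqref{action} and \eqref{speed} give
\[
\Theta(t_2)-\Theta(t_1)\ge A+\frac14\int_{t_1}^{t_2}R'^2-o(\eps).
\]
By \eqref{choice}, $R(t_0)\le s\bar R$. The value $\bar R$ is reached at a time whose distance to $t_0$ is at most $\max_i|t_i-t_0|\le\frac23(t_2-t_1)$. Therefore
\[
\int_{t_1}^{t_2}R'^2\ge\frac32\,\frac{(1-s)^2\bar R^2}{t_2-t_1},
\]
and the lemma follows.
\end{proof}

\subsection{Removing the collapse}
Let $\rho$ be the affine function with $\rho(t_i)=\lambda_i$. We define $W^\sharp\in\mathcal W$ by
\[
W^\sharp(t)=W_{\rho(t),\xi(t)}\quad\text{for }t\in[t_1,t_2],\qquad W^\sharp(t)=W(t)\quad\text{otherwise}.
\]
Put $\mathcal T=e^Ae^\theta U_{W^\sharp}(t_2,t_1)e^{-\theta}$. This operator preserves positivity, and its norm on $L^2$ is at most $C$, by \eqref{contr} and \eqref{centre}.

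\begin{lemma}\label{comp}
The function $h=\mathcal T^*\hat f(t_2)$ satisfies $h=q_1+o(\sqrt\eps)$ and $\ip h{q_1}=1-b+o(\eps)$, where
\[
b=\frac{\beta^2(\lambda_2-\lambda_1)^2}{4(t_2-t_1)}\le\frac14\,\frac{\bar R^2}{t_2-t_1}+o(\eps).
\]
\end{lemma}
\begin{proof}
The bound on $b$ follows from \eqref{profile}. We use the notation of Lemma \ref{appell}, and truncate the functions $F^\pm$. Put $z=y/\rho$ and $\delta(t)=\rho(t)\bar R/s$. Since $\rho\le C\bar R$ and $|\rho'|\le C\bar R/s$, we have
\begin{equation}\label{S}
|\rho\rho'|\le C\delta\le C\eps,\qquad|S|\le C\rho|z|+C\delta|z|^2 .
\end{equation}
Let $\chi=\chi_0(\sqrt\delta\,z)$, where $\chi_0$ is a smooth cut-off function supported in the unit ball and equal to $1$ on the ball of radius $1/2$. On the support of $\chi$ we have $|y|\le C\sqrt s$. So, for small $s$, on this support
\[
\theta=0,\qquad|S|\le C,\qquad|\nabla S|+|\nabla\chi|\le C\rho^{-1},\qquad|\partial_t\chi|+|\Delta\chi|\le C\rho^{-2}.
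\]

Since $\Lambda(W_{\rho,\xi})=\rho^{-2}$, the function $\chi F^-$ solves the equation defining $U_{W^\sharp}$, and $\chi F^+$ solves the adjoint equation, up to two errors. The first comes from the right-hand side in Lemma \ref{appell}. By \eqref{centre},
\[
|V(\xi)+\xi''\cdot y-V(x)|\le C(\bar R|y|+|y|^2),
\]
so its $L^2$ norm is at most $C\bar R^2$. The second contains the derivatives of $\chi$ and is supported in $\{|z|\ge\delta^{-1/2}/2\}$. By the exponential decay of $Q$ and $\nabla Q$, its $L^2$ norm is at most
\[
C\rho^{-2}e^{-c/\sqrt\delta}\le C\rho^{-2}\delta^3\le C\eps^2/s .
\]
After integration over $[t_1,t_2]$, both errors are $o(\eps)$. Put $F_i^\pm=\chi q_ie^{\pm S}$, evaluated at time $t_i$. Duhamel's formula and \eqref{contr} give
\begin{equation}\label{TF}
\mathcal TF_1^-=F_2^-+o(\eps),\qquad\mathcal T^*F_2^+=F_1^++o(\eps).
\end{equation}

By \eqref{S} and \eqref{small}, we have $\|S(t_i)^jq_i\|\le C(\bar R+\eps)^j=o(\eps^{j/2})$ for $j=1,2$. Hence $F_i^\pm=(1\pm S(t_i))q_i+o(\eps)$. In particular,
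\begin{equation}\label{Fq}
F_i^\pm=q_i+o(\sqrt\eps),\qquad\ip{F_i^+}{q_i}=1+\tfrac14\beta^2\lambda_i\rho'+o(\eps).
\end{equation}
Let $g=\hat f(t_2)-F_2^+$. By \eqref{profile} and \eqref{Fq}, $g=o(\sqrt\eps)$. By \eqref{TF},
\[
h=F_1^++\mathcal T^*g+o(\eps)=q_1+o(\sqrt\eps),\qquad\mathcal Tq_1=q_2+o(\sqrt\eps).
\]
It follows that $\ip h{q_1}=\ip{F_1^+}{q_1}+\ip g{q_2}+o(\eps)$. Since $\hat f(t_2)$ and $q_2$ are unit vectors at distance $o(\sqrt\eps)$, their scalar product is $1+o(\eps)$. So \eqref{Fq} yields
\[
\ip h{q_1}=1-\tfrac14\beta^2(\lambda_2-\lambda_1)\rho'+o(\eps)=1-b+o(\eps).\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{crit}]
The potentials $W^\sharp$ and $W$ agree outside $[t_1,t_2]$. So, with $h$ as in Lemma \ref{comp},
\[
\Phi_{W^\sharp}(0,x)=e^{-A}\|f(t_2)\|\,\ip h{k_x(t_1)},\qquad\Phi_W(0,x)\le\|f(t_1)\|\,\|k_x(t_1)\| .
\]
Moreover, by \eqref{choice},
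\[
(\gamma-1)\int_{t_1}^{t_2}\Lambda(W^\sharp)\,dt=\frac{(\gamma-1)(t_2-t_1)}{\lambda_1\lambda_2}=o(\eps).
\]
We insert these relations in \eqref{K}, and use \eqref{overlap} together with Lemmas \ref{cost} and \ref{comp}. As $t_2-t_1\le4s$, we obtain
\begin{align*}
K(W^\sharp)-K(W)&\ge\log\frac{\|f(t_2)\|}{\|f(t_1)\|}-A+\int m_0(x)\log\ip h{\hat k_x(t_1)}\,dx-o(\eps)\\
&\ge\Big(\frac38-\frac14\Big)\frac{\bar R^2}{t_2-t_1}-o(\eps)\ \ge\ \frac\eps{32}-o(\eps).
\end{align*}
This is positive for small $s$, which contradicts the maximality of $W$.
\end{proof}

\section{Couplings above the threshold}\label{sec:super}
\noindent We prove Proposition \ref{super}. As in \cite{CG}, we use the convexity of the second moment, an idea which for the Schr\"odinger equation goes back to Glassey \cite{Gl}. Here $C$ depends only on $N,T,V,u_T$.

Let $(u,m)$ be a solution with $m_0=h^2$. By Duhamel's formula, $\nabla\phi$ is bounded and continuous on $[0,T)\times\R^N$, and $\nabla\psi(t)\to\nabla\psi(0)$ in $L^1$ as $t\to0$. Thus $E$ can be evaluated at $t=0$, where
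\[
-\nabla\phi\cdot\nabla\psi=h^2|\nabla\log\phi|^2-2h\nabla h\cdot\nabla\log\phi\ge-|\nabla h|^2 .
\]
So the left-hand side of \eqref{nec} is at most $E+C$. It suffices to bound $E$ from above, and we may assume that $E\ge0$.

Put $\bar Y=1+\max_{[0,T]}Y$. Duhamel's formula also gives
\[
\limsup_{t\to T}\|\nabla\phi(t)\|_\infty\le\|\nabla e^{-u_T/2}\|_\infty .
\]
Since $\phi\ge1/C$, the identities \eqref{virial} show that
\[
\limsup_{t\to T}Y'(t)\le C\bar Y^{1/2},\qquad Y''\ge8E-C\bar Y^{1/2}.
\]
Hence $Y'(t)\le C\bar Y^{1/2}-8E(T-t)$ on $(0,T)$. As $Y(0)\le1$, this gives first $\bar Y\le C$, and then $0\le Y(T)\le C-4ET^2$. The proposition is proved.

\section{Concluding remarks}
\subsection{}
The loss of compactness at $\sigma_*$ is real. Take $V=0$, $\xi=0$ and $\rho(t)=t_0-t$ in Lemma \ref{appell}. After multiplication by functions of time, $F^+$ and $F^-$ give an exact solution of the two differential equations in \eqref{mfg}, with $\sigma=\sigma_*$ and $u$ unbounded. Its density $q_{\rho,0}^2$ converges to a Dirac mass as $t\uparrow t_0$. Section \ref{sec:crit} excludes such behaviour by using maximality, and it says nothing about the other equilibria. In particular, we make no claim of uniqueness.

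\subsection{}
For $\sigma<\sigma_*$, the proof of Lemma \ref{sub} uses only the first moment of $m_0$. The fourth moment, and the Lipschitz continuity of $\nabla V$, serve only to obtain bounds up to $\sigma=\sigma_*$. We do not know how far these two assumptions can be relaxed.

\subsection{}
The quadratic Hamiltonian enters through \eqref{HC} and Lemma \ref{appell}. For other power Hamiltonians, a critical mass for the stationary problem is identified in \cite{CKWZ}. Our method does not decide whether it is also the threshold of the time-dependent game.

\end{document}
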